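\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Singular minimizing capillary cones for every contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

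\begin{document}

\begin{abstract}
We prove that the $O(5)\times O(2)$-invariant capillary cone in the $8$-dimensional half-space is minimizing for every contact angle, as conjectured by Firester, Tsiamis, and Wang.
The proof turns a Riccati inequality for the linearized problem into an explicit sub-calibration and uses no computer verification.
It follows that, at every angle, minimizing capillary hypersurfaces can have boundary singularities of codimension $7$.
\end{abstract}

\maketitle

\section{Introduction}

We prove that singular minimizing capillary cones exist in $\bR^8_+$ for all contact angles.
The capillary problem describes a liquid at rest against a solid wall, where the area of the interface competes with the energy of wetting the wall.
Let $\bR^{n+1}_+=\{z>0\}$ be a half-space with boundary $\Pi=\{z=0\}$, and let $\theta\in(0,\pi)$.
For a set $E\subset\bR^{n+1}_+$ of locally finite perimeter and an open ball $B\subset\bR^{n+1}$, the \textit{capillary energy} is
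\begin{equation}\label{eqn:energy}
\cA^\theta(E;B):=\cH^n(\partial^*E\cap\bR^{n+1}_+\cap B)-\cos\theta\,\cH^n(\partial^*E\cap\Pi\cap B).
\end{equation}
We call $E$, or its interface, \textit{minimizing} if $\cA^\theta(E;B)\le\cA^\theta(F;B)$ whenever $E\triangle F\Subset B$.
A smooth critical interface is a minimal hypersurface whose outward unit normal satisfies $\nu_z=\cos\theta$ along $\Pi$.
Taking complements exchanges $\theta$ and $\pi-\theta$, so it is enough to consider $\theta\le\frac\pi2$.

The central regularity question concerns the size of the singular set on the wall.
By the work of Taylor~\cite{Tay77} and De~Philippis--Maggi~\cite{DPM15}, together with blow-up and dimension reduction, it is governed by the minimizing cones.
Firester, Tsiamis, and Wang~\cite[Theorem 1.2]{FTW26b} showed that for $1\le k\le n-2$ and $\theta\in(0,\frac\pi2]$ there is a unique non-flat graphical capillary cone $\bC_{n,k,\theta}\subset\bR^{n+1}_+$ with an isolated singularity and $O(n-k)\times O(k)$ symmetry.
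Here the wetted region is a conical neighborhood of the factor $\bR^{n-k}$.
They conjectured that $\bC_{7,2,\theta}$ is minimizing for every $\theta$~\cite[Conjecture 1.6]{FTW26b}.

In this paper we confirm that conjecture.
We write $\bC_\theta:=\bC_{7,2,\theta}$ and denote by $E_\theta$ the region between $\bC_\theta$ and $\Pi$.

\begin{theorem}\label{thm:main}
For every $\theta\in(0,\frac\pi2]$, the cone $\bC_\theta\subset\bR^8_+$ is minimizing for $\cA^\theta$.
More precisely, there is $c_\theta>0$ such that every set $F\subset\bR^8_+$ of locally finite perimeter with $E_\theta\triangle F\Subset B$ satisfies
\begin{equation}\label{eqn:main}
\cA^\theta(F;B)-\cA^\theta(E_\theta;B)\ \ge\ c_\theta\int_{E_\theta\triangle F}\frac{\dist(p,\bC_\theta)}{|p|^2}\,dp .
\end{equation}
\end{theorem}

Minimality was previously known near the two ends of the family.
The cone $\bC_{\pi/2}$ is half of the Lawson cone over $\bS^4\times\bS^2$, which is area-minimizing by a result of Sim\~oes~\cite{Sim74}.
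As $\theta\downarrow0$, the rescaled cones converge to a solution $U_{7,2}$ of the one-phase Bernoulli problem.
By perturbing from these two limits, \cite[Theorems 1.3 and 1.5]{FTW26b} establish the minimality of $\bC_\theta$, and of many other cones $\bC_{n,k,\theta}$, for $\theta$ sufficiently close to $0$ or to $\frac\pi2$.
For intermediate angles we are not aware of any earlier minimizer with a boundary singularity, in any dimension.

The first step towards Theorem~\ref{thm:main} is a stability estimate that is uniform in the angle.
Let $\II$ denote the second fundamental form of $\bC_\theta$, let $\mathbf n$ be the outward conormal of $\partial\bC_\theta$, and let $q$ be the boundary coefficient in the second variation~\eqref{eqn:second-variation}.

\begin{proposition}\label{prop:stability}
For every $\theta\in(0,\frac\pi2]$ there is a smooth positive function $g$ on the link of $\bC_\theta$ such that, for all $\lambda\in[\frac94,\frac{11}4]$, the function $\varphi=|p|^{-\lambda}g$ satisfies
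\[
\Delta\varphi+|\II|^2\varphi\le-\tfrac1{176}\,|p|^{-2}\varphi\quad\text{on }\bC_\theta,\qquad
\partial_{\mathbf n}\varphi\ge q\varphi\quad\text{on }\partial\bC_\theta .
\]
The first Robin eigenvalue of the Jacobi operator on the link satisfies $\Lambda_1\ge-\frac{68}{11}>-\frac{25}4$, so $\bC_\theta$ is strictly stable.
\end{proposition}

Stability of the cones $\bC_{n,k,\theta}$ for $n\ge7$ is announced in~\cite{FTW26b} as part of forthcoming work.
We give an independent proof for $\bC_\theta$, because our argument for minimality needs pointwise bounds on $\nabla\log g$.

\subsection{Boundary regularity}
For a minimizer in $\bR^{n+1}_+$, Chodosh, Edelen, and Li~\cite{CEL25} proved that the singular set on the wall has dimension at most $n-4$, with better bounds for $\theta$ near $0$, $\frac\pi2$, and $\pi$.
Near $\frac\pi2$ their bound is $n-7$, which extends the free boundary result of Gr\"uter~\cite{Gru87}.
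In the limiting one-phase problem, the first singular minimizer appears in dimension $7$~\cite{DSJ09,Ope26}.
The bound $n-7$ is conjectured to hold for all angles in~\cite[Conjecture 1.6]{FTW26b}.
We do not address this upper bound, but we show that there is no angle at which it could be improved.

\begin{corollary}\label{cor:sharp}
For every $\theta\in(0,\pi)$ and every $n\ge7$, there is a minimizer of $\cA^\theta$ in $\bR^{n+1}_+$ whose singular set is an $(n-7)$-dimensional linear subspace of $\Pi$.
\end{corollary}

\subsection{Relation to other methods}
The linear part of the proof adapts the main idea of~\cite{FTW26a}.
There, the stability of the one-phase cones $U_{n,k}$ is expressed as the sign of a logarithmic derivative, which solves a Riccati equation and is estimated by explicit barriers at the homogeneity $4-n$.
For $U_{7,2}$, the resulting test function is $|x|^{-3}$ with $x\in\bR^5$.
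Capillary cones are no longer given by hypergeometric functions, so we build the Riccati barrier out of the curvatures of the cone.
Its leading term still comes from $|x|^{-3}$, and the correction is controlled through an invariant region for the profile equation.

To pass from stability to minimality we use a sub-calibration in the sense of De~Philippis--Paolini~\cite{DPP09}.
Inequalities of the form~\eqref{eqn:main} were derived from sub-calibrations for Lawson cones by De~Philippis--Maggi~\cite{DPM14} and Liu~\cite{Liu19}.
The idea of reducing a calibration to one-dimensional problems along fibers is due to Lawlor~\cite{Law91}.
Our fibers are parallel to the wall, which preserves the capillary boundary condition, and we couple them by a tangential flux given by the Riccati barrier.
The problem on each fiber can then be solved by polynomials of degree at most four.
In particular, no barriers need to be glued, unlike in~\cite{DSJ09,FTW26b}.

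\section{Preliminaries}

We first record the variational criteria that we use, and then write the equation of an invariant cone as a first-order system.

\subsection{Stability and minimality}
By Ros--Souam~\cite{RS97}, the second variation of $\cA^\theta$ at a capillary cone $\bC$ is
\begin{equation}\label{eqn:second-variation}
\int_{\bC}\bigl(|\nabla\varphi|^2-|\II|^2\varphi^2\bigr)-\int_{\partial\bC}q\,\varphi^2,\qquad q=\cot\theta\;\II(\mathbf n,\mathbf n),
\end{equation}
where $\II=\nabla\nu$.
Translations parallel to $\Pi$ preserve the energy.
Hence $\varphi=\nu\cdot e$ solves $\Delta\varphi+|\II|^2\varphi=0$ and $\partial_{\mathbf n}\varphi=q\varphi$ for each vector $e\in\Pi$.
Let $\Lambda_1$ be the first eigenvalue of the form~\eqref{eqn:second-variation} on the link.
A cone of dimension $7$ is strictly stable when $\Lambda_1>-\frac{25}4$.

Minimality will follow from the capillary version of the sub-calibration argument.

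\begin{lemma}\label{lem:subcalibration}
Let $\mathcal S\subset\bR^{n+1}$ be a finite union of linear subspaces of codimension at least $2$.
Let $E\subset\bR^{n+1}_+$ have locally finite perimeter, with smooth interface outside $\mathcal S$.
Suppose that $X$ is a locally Lipschitz vector field on $\{z\ge0\}\setminus\mathcal S$ such that
\begin{enumerate}
\item[(i)] $|X|\le1$, and $X$ equals the outward unit normal of $E$ on the interface;
\item[(ii)] $\dv X\le0$ in $E$ and $\dv X\ge0$ in $\bR^{n+1}_+\setminus E$;
\item[(iii)] $X_z\le\cos\theta$ on the part of $\Pi$ wetted by $E$, and $X_z\ge\cos\theta$ on the rest of $\Pi$.
\end{enumerate}
Then $\cA^\theta(F;B)-\cA^\theta(E;B)\ge\int_{E\triangle F}|\dv X|$ whenever $E\triangle F\Subset B$.
\end{lemma}

\begin{proof}
Choose $\psi\in C_c^\infty(B;[0,1])$ equal to $1$ near the closure of $E\triangle F$.
Let $\psi_\ve:=\min\{1,(\ve^{-1}\dist(\cdot,\mathcal S)-1)_+\}$, so that $\int_B|\nabla\psi_\ve|=O(\ve)$.
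Write $\chi=\chi_F-\chi_E$, and use the same symbol for its trace on $\Pi$.
We apply the divergence theorem to $\psi\psi_\ve X$ on $F$ and on $E$, and subtract.
By (i),
\[
\int_{\partial^*F\cap\{z>0\}}\psi\psi_\ve-\int_{\partial^*E\cap\{z>0\}}\psi\psi_\ve\ \ge\ \int\chi\,\psi_\ve\dv X+\int_\Pi\chi\,\psi_\ve X_z-O(\ve).
\]
Conditions (ii) and (iii) give $\chi\dv X=|\chi|\,|\dv X|$ in $\bR^{n+1}_+$ and $\chi X_z\ge\chi\cos\theta$ on $\Pi$.
Since $\cH^n(\mathcal S)=0$, the claim follows as $\ve\downarrow0$.
\end{proof}

\subsection{\texorpdfstring{$O(5)\times O(2)$}{O(5)xO(2)}-invariant capillary cones}
We use coordinates $p=(x,y,z)\in\bR^5\times\bR^2\times[0,\infty)$.
An invariant cone is described by the curve $\gamma(\ell)=(r,s,z)\subset\bS^2$ traced by $(|x|,|y|,z)$ on its link.
We parametrize $\gamma$ by arclength $\ell$ and denote $\frac d{d\ell}$ by a dot.
Write the unit normal as
\[
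\nu=(-Pr,\ Qs,\ \nu_z),\qquad\text{with }\ \dot\gamma=\nu\times\gamma .
\]
The link has the principal curvature $-P$ with multiplicity $4$ and the principal curvature $Q$ with multiplicity $1$; the remaining one is that of $\gamma$.
The cone is therefore minimal exactly when
\begin{equation}\label{eqn:minimal}
\dot\nu=(4P-Q)\,\dot\gamma .
\end{equation}
For a graph $z=r\phi(\xi)$ with $\xi=s/r$, this equation reads
\[
\frac{(1+\xi^2+\phi^2)\,\phi''}{1+(\phi-\xi\phi')^2+(\phi')^2}+4(\phi-\xi\phi')+\frac{\phi'}\xi=0 .
\]
The point $\xi=0$ is a regular singular point.
The usual power series argument gives a unique even analytic solution with $\phi(0)=h$, depending continuously on $h$.
We consider these solutions for $0<h\le1/\sqrt2$, with $\ell=0$ at $s=0$.

The following quantities will be used throughout:
\begin{equation}\label{eqn:variables}
\begin{gathered}
I:=\nu_z+Pz,\qquad J:=\nu_z-Qz,\qquad m:=\frac QP,\qquad\delta:=1-\frac m2,\\
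T:=\xi J,\qquad K:=m\xi^2J,\qquad W:=\xi^2PQ,\qquad\eta^2:=\frac{s^2+z^2}{r^2}=\frac1{r^2}-1 .
\end{gathered}
\end{equation}
At $\ell=0$ we have $Q=4P-Q$, so that
\begin{equation}\label{eqn:initial}
P(0)=h,\qquad\delta(0)=0,\qquad I(0)=\sqrt{1+h^2},\qquad J(0)=\frac{1-2h^2}{\sqrt{1+h^2}} .
\end{equation}
The value $h=1/\sqrt2$ gives the Lawson cone $r^2=2(s^2+z^2)$, on which $\delta\equiv J\equiv0$.
At a point with $z=0$, both $I$ and $J$ equal the cosine of the contact angle.

\begin{lemma}\label{lem:system}
Let $D:=\xi\frac d{d\ell}$.
Wherever $r,s,P,Q>0$, we have $\dot\gamma=(-sJ,\ rI,\ -rs(P+Q))$ and
\begin{equation}\label{eqn:algebraic}
IJ+PQ=1,\qquad\eta^2=P^2+T^2,\qquad m\eta^2=1-\frac{zJ}{Pr^2},\qquad mW\ge1-I^2 .
\end{equation}
Moreover,
\begin{align}
D\log r&=-\xi^2J,& D\log s&=I,& D\log P&=(3+2\delta)\,\xi^2J,\label{eqn:ode1}\\
D\delta&=\tfrac12(3+2\delta)K-2\delta I,& DJ&=-4\delta P^2,& DI&=-(3+2\delta)W,\label{eqn:ode2}
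\end{align}
and
\begin{equation}\label{eqn:ode3}
DK=\frac Km\bigl(4I-(1+2\delta)K\bigr)-4\delta W .
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\dot\gamma$ is the cross product $\nu\times\gamma$, and it gives the first two equations in~\eqref{eqn:ode1}.
The relation $\gamma\cdot\nu=0$ reads $z\nu_z=Pr^2-Qs^2$, or equivalently
\begin{equation}\label{eqn:orthogonal}
r^2(P+Q)=Q+zJ,\qquad s^2(P+Q)=P-zI .
\end{equation}
The first of these is the third identity in~\eqref{eqn:algebraic}.
We also obtain
\[
IJ+PQ=\nu_z^2+(P-Q)(Pr^2-Qs^2)+PQ(r^2+s^2)=|\nu|^2=1 .
\]
The frame $\gamma,\nu,\dot\gamma$ is orthonormal, so $r^2(1+P^2+T^2)=1$ and $s^2+Q^2s^2+r^2I^2=1$.
The first relation is $\eta^2=P^2+T^2$.
The second gives $mW+I^2=(1-s^2)/r^2\ge1$.

Next, $5P-Q=(3+2\delta)P$ and $4P-2Q=4\delta P$.
The first two components of~\eqref{eqn:minimal} therefore give
\[
\dot P=(3+2\delta)P\,\xi J,\qquad\dot Q=4\delta P\,I/\xi .
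\]
Thus $D\log m=4\delta I/m-(3+2\delta)\xi^2J$, which is the equation for $\delta$.
The third component of~\eqref{eqn:minimal}, combined with~\eqref{eqn:orthogonal}, gives
\[
\dot J=4\delta P\,(\dot z-zI/\xi)=-4\delta P^2/\xi,\qquad
\dot I=(3+2\delta)P\,(\dot z+z\xi J)=-(3+2\delta)PQ\,\xi .
\]
Finally, $D\log\xi=I+\xi^2J$, and hence $mD\log(m\xi^2)=4I-(1+2\delta)K$.
Together with the equation for $J$, this proves~\eqref{eqn:ode3}.
\end{proof}

\section{Analysis of the linearized problem}

We first confine the profile curves to an explicit region, and then construct the Riccati barrier on that region.
Both steps involve the affine function
\[
\Gamma:=\frac{9+31I}{20}=2I+\frac9{20}(1-I),
\]
which satisfies, by the first identity in~\eqref{eqn:algebraic},
\begin{equation}\label{eqn:gamma}
(1+I)(\Gamma-2J)=\tfrac9{20}PQ+(I-J)\bigl(2+\tfrac{31}{20}I\bigr).
\end{equation}

\subsection{An invariant region}

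\begin{lemma}\label{lem:region}
For $0<h\le1/\sqrt2$, the curve $\gamma$ meets $\{z=0\}$ transversally at a first parameter $\ell_*<\infty$.
On $[0,\ell_*]$ we have $h\le P\le4h$ and
\begin{equation}\label{eqn:region}
0\le\delta<\tfrac12,\qquad0\le\delta\Gamma\le K\le J\le I,\qquad J\le1,\qquad\eta^2\le m\eta^2\le1 .
\end{equation}
If $h<1/\sqrt2$, then $J>0$ on $[0,\ell_*]$.
\end{lemma}

\begin{proof}
The statement is immediate for the Lawson cone, so let $h<1/\sqrt2$.
Then $J(0)>0$ and $I(0)>1$.
The function $\delta$ is even in $\xi$, and~\eqref{eqn:ode2} gives $\delta=\frac{3J(0)}{4I(0)}\xi^2+O(\xi^4)$.
Hence $K/\delta\to\frac83I(0)>\Gamma(0)$ as $\ell\downarrow0$.
We may therefore let $(0,\ell_*)$ be the maximal interval on which the solution exists and satisfies
\[
r,s,z,P,J>0,\qquad0<\delta<\tfrac12,\qquad K>\delta\Gamma .
\]
On this interval, $m>1$ and $I-J=(P+Q)z>0$.
By~\eqref{eqn:algebraic}, we have $J\le1$ and $m\eta^2\le1$.
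The latter bound implies $K\le J$ and $r^2\ge\frac12$.
By~\eqref{eqn:ode1}, the functions $s$ and $P$ increase and $Pr^4$ decreases, so $h\le P\le4h$.
Since $\dot z\le-\sqrt2\,hs$, we conclude that $\ell_*<\infty$, that the solution extends smoothly past $\ell_*$, and that $\dot z(\ell_*)<0$.

It remains to show that the conditions on $\delta$, $J$, and $K$ still hold strictly at $\ell_*$, as this forces $z(\ell_*)=0$.
From now on we evaluate at $\ell_*$.
Since $PQ>0$, identity~\eqref{eqn:gamma} gives $\delta\le J/\Gamma<\frac12$.
The first two equations in~\eqref{eqn:ode2} can be viewed as a homogeneous linear system for $(\delta,J)$, so $\delta$ and $J$ cannot both vanish.
If $\delta=0$, then $J>0$ and $D\delta>0$, which is impossible.
Thus $\delta>0$, and $J\ge\delta\Gamma>0$.

Suppose finally that $K=\delta\Gamma$.
Using~\eqref{eqn:ode2},~\eqref{eqn:ode3}, and $\delta(1+2\delta)+(1-\delta)(3+2\delta)=3$, we compute
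\begin{equation}\label{eqn:crossing}
\frac m\delta\,D(K-\delta\Gamma)=\Gamma\bigl[(8-4\delta)I-3\Gamma\bigr]+\frac{13+62\delta}{20}\,mW .
\end{equation}
If $I\ge1$, then $\Gamma\le2I$ and the right-hand side is positive.
If $I<1$, we replace $mW$ by its lower bound $1-I^2$.
The resulting expression is affine in $\delta$, and its values at $\delta=0$ and $\delta=\frac12$ are
\[
\frac{1817I^2-234I+17}{400}\qquad\text{and}\qquad(1-I)\Bigl[\frac{11}5(1+I)-\frac{27}{20}\Gamma\Bigr].
\]
The first is positive because $117^2<17\cdot1817$, and the second because $\Gamma\le1+I$.
In both cases $D(K-\delta\Gamma)>0$, which contradicts the inequality $K>\delta\Gamma$ on $(0,\ell_*)$.
\end{proof}

\begin{corollary}\label{cor:existence}
For every $\theta\in(0,\frac\pi2]$, the cone $\bC_\theta$ is generated by $\gamma|_{[0,\ell_*]}$ for some $h\in(0,1/\sqrt2]$.
\end{corollary}

\begin{proof}
By transversality, $\nu_z(\ell_*)=J(\ell_*)\ge0$ depends continuously on $h$.
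It vanishes for $h=1/\sqrt2$.
It tends to $1$ as $h\downarrow0$, because $J(\ell_*)^2=1-PQ\ge1-32h^2$.
Hence it takes the value $\cos\theta$.
Since $\xi$ is strictly increasing, the corresponding cone is a graph over a region $\{|y|\le\xi(\ell_*)|x|\}$.
It is non-flat and smooth away from the origin, so it is $\bC_{7,2,\theta}$ by the uniqueness statement of~\cite[Theorem 1.2]{FTW26b}.
\end{proof}

\subsection{The Riccati inequality}
We now fix $\theta$ and set $\mu:=-\nu_r=Pr>0$.
The functions $\mu x_i/|x|$ are Jacobi fields induced by horizontal translations, and the functions $x_i/|x|$ have eigenvalue $4$ on $\bS^4$.
On the link $\Sigma$ we therefore have
\[
(\Delta_\Sigma+|\II|^2)\mu=4r^{-2}\mu,\qquad\partial_{\mathbf n}\mu=q\mu .
\]
The area element of $\Sigma$ is a multiple of $r^4s\,d\ell$.
For $g=\mu\exp\bigl(\int_0^\ell L\bigr)$, it follows that
\begin{equation}\label{eqn:conjugation}
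(\Delta_\Sigma+|\II|^2)g=\cR[L]\,g,\qquad\partial_{\mathbf n}g-qg=L(\ell_*)\,g,
\end{equation}
where $\cR$ is the Riccati operator
\begin{equation}\label{eqn:riccati}
\cR[L]:=\dot L+L\,\frac d{d\ell}\log(r^6sP^2)+L^2+\frac4{r^2}.
\end{equation}
As in~\cite{FTW26a}, the boundary inequality has become a sign condition on $L$.
The choice $g=r^{-3}$ corresponds to $L=(1-2\delta)T$, and we correct it as follows.

\begin{lemma}\label{lem:riccati}
The function
\[
L:=\xi\Bigl[(1-2\delta)J-\frac25\,\frac{\delta P^2}{\Gamma}\Bigr]
\]
satisfies $\cR[L]\le\frac{68}{11}$ and $L\ge0$.
Moreover, $\sigma:=LT$ satisfies
\begin{equation}\label{eqn:sigma}
L^2\le\sigma\le\min\{\eta^2,\,1-\eta^2\}\le\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
On the Lawson cone, $L=0$ and $\cR[L]=6$.
We may thus assume $J>0$.
Write
\[
L=\xi(\cL_0-\cL_1),\qquad\cL_0=(1-2\delta)J,\qquad\cL_1=\frac{2Z}{5\Gamma},\qquad Z:=\delta P^2 .
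\]

\smallskip\noindent\textbf{Step I: pointwise bounds.}
We have $\delta\Gamma\le J$ and $\Gamma-J\ge\Gamma-I\ge\frac9{20}(1+I)$.
Identity~\eqref{eqn:gamma} then gives
\[
m(1-2\delta)\Gamma^2\ge2(\Gamma-J)(\Gamma-2J)\ge\tfrac{81}{200}PQ\ge\tfrac25\,mP^2 .
\]
Hence $\cL_0\ge(1-2\delta)\delta\Gamma\ge\cL_1\ge0$, that is, $0\le L\le(m-1)T\le T$.
Since $T^2\le\eta^2$, we obtain $L^2\le\sigma\le(m-1)\eta^2$.
The bounds $m\le2$ and $m\eta^2\le1$ now imply~\eqref{eqn:sigma}.

\smallskip\noindent\textbf{Step II: the leading term.}
By~\eqref{eqn:algebraic} and~\eqref{eqn:ode1}, any function $\cL$ satisfies
\[
\cR[\xi\cL]=D\cL+\bigl[2I+(1+4\delta)\xi^2J\bigr]\cL+\xi^2\cL^2+4(1+P^2+T^2).
\]
By~\eqref{eqn:ode2},
\[
D\cL_0=-2(1-\delta)(3+2\delta)T^2+4\delta IJ-4\delta(1-2\delta)P^2 .
\]
In $\cR[\xi\cL_0]$, the coefficient of $T^2$ is $-2(1-\delta)(3+2\delta)+(1-2\delta)(2+2\delta)+4=0$, and the coefficient of $IJ$ is $2$.
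Substituting $IJ=1-2(1-\delta)P^2$, we find $\cR[\xi\cL_0]=6+8\delta Z$.
Consequently,
\begin{equation}\label{eqn:split}
\cR[L]=6+8\delta Z-\bigl[D\cL_1+(2I+3\xi^2J)\cL_1-\xi^2\cL_1^2\bigr].
\end{equation}

\smallskip\noindent\textbf{Step III: the correction.}
Lemma~\ref{lem:system} gives
\[
DZ+(2I+3\xi^2J)Z=\frac{3+8\delta+2\delta^2}{2(1-\delta)}\,KP^2,\qquad
D\frac1\Gamma=\frac{31}{20}(3+2\delta)\frac W{\Gamma^2},\qquad
\xi^2\cL_1^2=\frac{2Z}5\cdot\frac{2\delta}{5m}\,\frac W{\Gamma^2}.
\]
We have $KP^2\ge\Gamma Z$ and $\frac{2\delta}{5m}\le\frac{31}{10}\delta$.
The bracket in~\eqref{eqn:split} is therefore at least
\[
Z\Bigl[\frac{3+8\delta+2\delta^2}{5(1-\delta)}+\frac{93}{50}\,\frac W{\Gamma^2}\Bigr].
\]
To use the first term, note that
\[
\frac{11}{10}-8\delta+\frac{3+8\delta+2\delta^2}{5(1-\delta)}=\frac{84\delta^2-75\delta+17}{10(1-\delta)}>0,
\]
because $75^2=5625<5712=4\cdot84\cdot17$.
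To use the second term, note that $JW=KP^2\ge\Gamma Z$.
Since $J\le1$ and $PQ=mP^2\ge2Z$, we also have
\[
0<J\Gamma\le\tfrac9{20}+\tfrac{31}{20}(1-PQ)\le2-\tfrac{31}{10}Z .
\]
Thus $W/\Gamma^2\ge Z/(2-\frac{31}{10}Z)$, and~\eqref{eqn:split} yields
\[
\cR[L]\le6+\frac{11}{10}Z-\frac{\frac{93}{50}Z^2}{2-\frac{31}{10}Z}
=\frac{68}{11}-\frac{\frac4{11}-\frac{152}{55}Z+\frac{527}{100}Z^2}{2-\frac{31}{10}Z}.
\]
The last numerator is positive, since $(\frac{152}{55})^2<7.64<7.66<\frac{16}{11}\cdot\frac{527}{100}$.
\end{proof}

For $\lambda\in[\frac94,\frac{11}4]$ we have $\lambda(5-\lambda)\ge\frac{99}{16}=\frac{68}{11}+\frac1{176}$.
Lemma~\ref{lem:riccati} therefore gives
\begin{equation}\label{eqn:margin}
\lambda(5-\lambda)-\cR[L]\ge\tfrac1{176}.
\end{equation}

\section{The sub-calibration}

We now construct the vector field required by Lemma~\ref{lem:subcalibration}.
The only information that we need about the cone is $P>0$, $\eta\le1$, $L\ge0$, and the inequalities~\eqref{eqn:sigma} and~\eqref{eqn:margin}.

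\subsection{Reduction to the fibers}
Write $w=(y,z)\in\bR^3_+$.
The slice of $\bC_\theta$ at $|x|=1$ is the surface of revolution generated by $(\xi,\zeta):=(s,z)/r$.
By~\eqref{eqn:orthogonal}, we have $\zeta\dot\xi-\xi\dot\zeta=P/r>0$, so this surface is a radial graph over the closed hemisphere.
Hence there is a smooth, positive, $1$-homogeneous function $N$ on $\overline{\bR^3_+}\setminus\{0\}$ such that
\[
\bC_\theta=\{|x|=N(w)\},\qquad E_\theta=\{|x|>N(w)\}.
\]
Each ray in $\bR^3_+$ determines a value of $\ell$.
In this way we regard $r,\mu,L,\sigma,\eta$ as $0$-homogeneous functions of $w$.
The normal of the cone is $\nu=\mu(-\frac x{|x|}+\nabla N)$, and the capillary equations become
\begin{equation}\label{eqn:graph}
\mu^2(1+|\nabla N|^2)=1,\qquad\dv_w(\mu\nabla N)=\frac{4\mu}N,\qquad\mu\,\partial_zN=\cos\theta\ \text{ on }\{z=0\}.
\end{equation}
On $\{y\ne0\}$ we introduce the $0$-homogeneous vector fields
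\[
\omega:=\frac wN=\Bigl(\xi\frac y{|y|},\,\zeta\Bigr),\qquad\mathbf f:=r^2L\,\dot\omega .
\]
They satisfy $|\omega|=\eta$, $\omega\cdot\nabla N=1$, and $\mathbf f\cdot\nabla N=0$.
On $\{z=0\}$ we have $\omega_z=0$ and $\mathbf f_z\le0$.
Define $S$ by
\[
\dv_w(\mu\mathbf f)=\frac\mu N\,S .
\]
For $\lambda\in[\frac94,\frac{11}4]$, we also set
\begin{equation}\label{eqn:parameters}
\alpha:=r^2(\lambda+\sigma),\qquad M:=r^2(\lambda^2+L^2),\qquad\mathbf y:=\alpha\,\omega-\mathbf f .
\end{equation}

\begin{lemma}\label{lem:parameters}
These quantities satisfy $\frac\lambda2\le\alpha\le\lambda$ and $M\le\lambda\alpha$, as well as
\begin{equation}\label{eqn:y}
\mathbf y\cdot\omega=\lambda-\alpha,\qquad|\mathbf y|^2=M-\alpha^2,\qquad5\alpha-4-M-S\ge\tfrac1{352}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\alpha$ and $M$ follow from $r^{-2}=1+\eta^2\le2$ and~\eqref{eqn:sigma}.
Differentiating $(1,\xi,\zeta)=\gamma/r$ gives $(0,\dot\xi,\dot\zeta)=(\dot\gamma+T\gamma)/r$.
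Hence $\mathbf f\cdot\omega=\sigma$ and $|\mathbf f|^2=r^2(L^2+\sigma^2)$.
Together with $\alpha(1+\eta^2)=\lambda+\sigma$, this proves the two identities in~\eqref{eqn:y}.

Use $N$, $\ell$, and the polar angle of $y$ as coordinates on $\bR^3_+$.
The volume density is $N^2\xi(\zeta\dot\xi-\xi\dot\zeta)=N^2sP/r^2$, and $\mathbf f=N^{-1}r^2L\,\partial_\ell$.
Since $\mu=Pr$ and $\dot r=-rT$, we obtain
\[
S=\frac{r^2}{rsP^2}\,\frac d{d\ell}\bigl(rsP^2L\bigr)=r^2\bigl(\cR[L]-L^2+5\sigma\bigr)-4 .
\]
Thus $5\alpha-4-M-S=r^2\bigl(\lambda(5-\lambda)-\cR[L]\bigr)$, and we conclude by~\eqref{eqn:margin}.
\end{proof}

Let $v:=|x|/N(w)$, so that $\bC_\theta=\{v=1\}$ and $E_\theta=\{v>1\}$.
We look for a sub-calibration of the form
\begin{equation}\label{eqn:ansatz}
X=\mu\Bigl(-A\,\frac x{|x|}+\nabla N+B\,\omega+G\,\mathbf f\Bigr),\qquad A=A(v,\ell),\quad B=B(v,\ell),\quad G=G(v).
\end{equation}
The point of this choice is that $A$ and $B$ are never differentiated in $\ell$.

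\begin{lemma}\label{lem:fiber}
The vector field~\eqref{eqn:ansatz} satisfies $\dv X=\frac\mu N\cD$ and $|X|^2=1+\mu^2\cF$, where
\[
\cD:=4-\frac{4A}v-\partial_vA+2B-v\,\partial_vB+GS,\qquad
\cF:=A^2-1+2B+|B\omega+G\mathbf f|^2 .
\]
On $\Pi$, we have $X_z=\cos\theta+\mu G\,\mathbf f_z$.
\end{lemma}

\begin{proof}
We take the four terms of~\eqref{eqn:ansatz} in order.
The first has divergence $-\frac\mu N(\partial_vA+4A/v)$, because $x\in\bR^5$.
The second has divergence $4\mu/N$ by~\eqref{eqn:graph}.
For the third, the operator $w\cdot\nabla_w$ annihilates functions of $\ell$, while it sends $N$ to $N$ and $v$ to $-v$.
Since $w\in\bR^3$, the divergence is $\frac\mu N(2B-v\,\partial_vB)$.
The fourth has divergence $\frac\mu NGS$, because $\mathbf f\cdot\nabla v=0$.
The formulas for $|X|^2$ and $X_z$ follow from~\eqref{eqn:graph} and the properties of $\omega$ and $\mathbf f$ listed above.
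\end{proof}

\subsection{Above the cone}
On $\{v\le1\}$ we take $\lambda=\frac52$ and use the variable $u:=1-v\in[0,1]$.
We define
\begin{equation}\label{eqn:upper}
A=(1-u)\bigl(1-(\alpha-1)u\bigr),\qquad B=\alpha u-\beta u^2,\qquad G=-u,\qquad\text{where }\ \beta:=\alpha-1+\tfrac12M .
\end{equation}

\begin{lemma}\label{lem:upper}
With the choice~\eqref{eqn:upper}, we have $\cD\ge\frac u{352}$ and $\cF\le0$.
\end{lemma}

\begin{proof}
Since $\partial_v=-\partial_u$, we compute
\begin{align*}
\cD&=4(\alpha-1)u+\bigl(2(\alpha-1)u-\alpha\bigr)+2(\alpha u-\beta u^2)+(1-u)(\alpha-2\beta u)-uS\\
&=u\,(7\alpha-6-2\beta-S)=u\,(5\alpha-4-M-S).
\end{align*}
The first claim now follows from~\eqref{eqn:y}.

For the second claim, we have $B\omega+G\mathbf f=u\,\mathbf y-\beta u^2\omega$.
When $\cF$ is expanded using~\eqref{eqn:y}, the terms of order at most two in $u$ cancel, leaving
\[
\frac\cF{u^3}=-2\alpha(\alpha-1)-\beta(5-2\alpha)+u\bigl[(\alpha-1)^2+\beta^2\eta^2\bigr].
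\]
We have $u\le1$, and $\sigma\le\frac12$ gives $\eta^2=(\frac52+\sigma)/\alpha-1\le\frac3\alpha-1$.
Hence
\[
\frac\cF{u^3}\le1-\alpha^2-\beta(5-2\alpha)+\beta^2\Bigl(\frac3\alpha-1\Bigr).
\]
By Lemma~\ref{lem:parameters}, $\frac54\le\alpha\le\frac52$ and $0\le\beta\le\frac94\alpha-1$.
The right-hand side above is convex in $\beta$ and negative at $\beta=0$.
At $\beta=\frac94\alpha-1$, it equals
\[
-\frac{25\alpha^3-103\alpha^2+136\alpha-48}{16\alpha}=-\frac{10+(\alpha-1)(25\alpha^2-78\alpha+58)}{16\alpha}.
\]
This is negative, because $25\alpha^2-78\alpha+58>-3$ and $0<\alpha-1\le\frac32$.
\end{proof}

\subsection{Below the cone}
On $\{v\ge1\}$ we take $\lambda=\frac{11}4$ and use the variable $u:=1-1/v\in[0,1]$.
Let $\tau:=\frac{11}4\alpha-M$ and
\[
a:=\frac{24-8u+5u^2}{24},\qquad b:=\frac{9-4u-2u^2}{24},\qquad d:=\frac{6-4u+u^2}6 .
\]
We define
\begin{equation}\label{eqn:lower}
\begin{gathered}
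A=1+\alpha u-u^2\tilde A,\qquad B=-\alpha u-u^2\tilde B,\qquad G=u,\\
\text{where }\ \tilde A:=\alpha a-\tau d,\qquad\tilde B:=\alpha b+\tfrac12\tau .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:lower}
With the choice~\eqref{eqn:lower}, we have $\cD\le-\frac u{352}$ and $\cF\le0$.
\end{lemma}

\begin{proof}
\textbf{Step I: the divergence.}
Since $\partial_v=(1-u)^2\partial_u$, we have $\cD=4+\cD_1A+\cD_2B+uS$ with
\[
\cD_1:=-4(1-u)-(1-u)^2\partial_u,\qquad\cD_2:=2-(1-u)\partial_u .
\]
Direct computation gives $4+\cD_1(1)=4u$ and
\begin{align*}
\cD_1(u-u^2a)&=-1+2u^2-\tfrac12u^3-\tfrac12u^4,&\cD_1(u^2d)&=-2u+2u^2,\\
\cD_2(-u-u^2b)&=1-\tfrac94u-2u^2+\tfrac12u^3+\tfrac12u^4,&\cD_2(-\tfrac12u^2)&=u-2u^2 .
\end{align*}
Therefore $\cD=u\,(4-\frac94\alpha-\tau+S)=-u\,(5\alpha-4-M-S)$, and the first claim follows from~\eqref{eqn:y}.

\smallskip\noindent\textbf{Step II: the range of the parameters.}
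We claim that
\begin{equation}\label{eqn:tau}
\alpha\ge\tfrac{11}8,\qquad0\le\tau\le\tfrac12\alpha,\qquad\tau\le\tfrac{22}{19}\bigl(\alpha-\tfrac{11}8\bigr).
\end{equation}
The first bound is part of Lemma~\ref{lem:parameters}.
Since $\tau=r^2(\frac{11}4\sigma-L^2)$, inequality~\eqref{eqn:sigma} gives $0\le\tau\le\frac{11}4r^2\sigma\le\sigma\alpha\le\frac12\alpha$.
Moreover,
\[
\alpha-\tfrac{11}8=r^2\bigl(\sigma+\tfrac{11}8(1-\eta^2)\bigr)\ge\tfrac{19}8r^2\sigma,
\]
which gives the last bound.

\smallskip\noindent\textbf{Step III: the length.}
We have $B\omega+G\mathbf f=-u\,\mathbf y-u^2\tilde B\omega$.
By~\eqref{eqn:y} and $\eta\le1$,
\[
\cF\le u^2\bigl[M-2(\tilde A+\tilde B)\bigr]+u^3\bigl[\tfrac{11}2\tilde B-2\alpha(\tilde A+\tilde B)\bigr]+u^4\bigl[\tilde A^2+\tilde B^2\bigr].
\]
Substituting $\tilde A+\tilde B=\frac12M-u(4-u)(\frac18\alpha-\frac16\tau)$ and $M=\frac{11}4\alpha-\tau$, we obtain
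\begin{equation}\label{eqn:F-lower}
\frac\cF{u^3}\le\alpha\,p_1-\alpha^2p_2+\tau\,p_3,
\end{equation}
where
\begin{align*}
p_1&:=\frac{4-u}4+\frac{11}2b=\frac{147-56u-22u^2}{48},\\
p_2&:=\frac{11}4-\frac{u(4-u)}4-u(a^2+b^2),\\
p_3&:=\frac{17}{12}+\frac u3+\alpha\Bigl[1-\frac{u(4-u)}3+u(b-2ad)\Bigr]+\tau u\Bigl(d^2+\frac14\Bigr).
\end{align*}

We first bound $p_2$ from below.
On $[0,1]$ we have $0\le a\le1-\frac u8$ and $0\le b\le\frac{9-4u}{24}$.
The sum of the squares of these upper bounds is convex, so comparing values at $u=0$ and $u=1$ gives $a^2+b^2\le\frac{23}{20}-\frac{13}{40}u$.
Hence
\[
p_2\ge\bar p:=\frac{11}4-\frac{43}{20}u+\frac{23}{40}u^2 .
\]
The polynomial $\bar p$ satisfies
\begin{equation}\label{eqn:two-quadratics}
\frac{11}8\bar p-p_1=\frac{1199u^2-1718u+690}{960}>0,\qquad
\bar p-\Bigl(\frac{19}8-\frac54u\Bigr)=\frac{23u^2-36u+15}{40}>0,
\end{equation}
because $859^2<1199\cdot690$ and $18^2<23\cdot15$.

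Next we bound $p_3$ from above.
We have $a\ge\frac56$, $\frac12\le d\le1$, and $\frac25d-b=\frac1{40}(1-4u+6u^2)>0$.
Therefore
\[
b-2ad+\tfrac12\bigl(d^2+\tfrac14\bigr)\le\tfrac12d^2-\tfrac{19}{15}d+\tfrac18\le-\tfrac13 .
\]
Using $\tau\le\frac12\alpha$, $\frac13u(4-u)\ge u$, and $1\le\frac8{11}\alpha$, we find
\[
p_3\le\alpha\Bigl[\frac{34+8u}{33}+1-\frac43u\Bigr]=\alpha\,\frac{67-36u}{33}.
\]
The last bound in~\eqref{eqn:tau} and the second inequality in~\eqref{eqn:two-quadratics} then give
\[
\tau p_3\le\alpha\Bigl(\alpha-\frac{11}8\Bigr)\frac{134-72u}{57}
\le\alpha\Bigl(\alpha-\frac{11}8\Bigr)\Bigl(\frac{19}8-\frac54u\Bigr)
\le\alpha\Bigl(\alpha-\frac{11}8\Bigr)\bar p .
\]
The first inequality in~\eqref{eqn:two-quadratics} gives $\alpha p_1-\alpha^2p_2\le-\alpha(\alpha-\frac{11}8)\bar p$.
Inserting these two estimates into~\eqref{eqn:F-lower} proves $\cF\le0$.
\end{proof}

\section{Proof of the Main Results}

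It remains to assemble the estimates of the previous two sections.

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Let $L$ be as in Lemma~\ref{lem:riccati} and set $g=\mu\exp(\int_0^\ell L)$.
Since $L$ is odd and analytic near $\ell=0$, the function $g$ is smooth on the link.
The cone has dimension $7$, so~\eqref{eqn:conjugation} shows that $\varphi=|p|^{-\lambda}g$ satisfies
\[
\Delta\varphi+|\II|^2\varphi=\bigl(\cR[L]-\lambda(5-\lambda)\bigr)|p|^{-2}\varphi .
\]
The interior inequality follows from~\eqref{eqn:margin}, and the boundary inequality from $L(\ell_*)\ge0$.
Finally, integration by parts gives, for any smooth $\psi$ on $\Sigma$,
\[
\int_\Sigma\bigl(|\nabla(g\psi)|^2-|\II|^2g^2\psi^2\bigr)-\int_{\partial\Sigma}q\,g^2\psi^2
=\int_\Sigma g^2\bigl(|\nabla\psi|^2-\cR[L]\psi^2\bigr)+\int_{\partial\Sigma}L\,g^2\psi^2 .
\]
Hence $\Lambda_1\ge-\frac{68}{11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
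Define $X$ by~\eqref{eqn:ansatz}, using~\eqref{eqn:upper} on $\{v\le1\}$ and~\eqref{eqn:lower} on $\{v\ge1\}$.
At $v=1$, both choices have $A=1$ and $B=G=0$.
Thus $X=\nu$ on $\bC_\theta$, and $X$ is locally Lipschitz outside $\mathcal S=\{x=0\}\cup\{y=0\}$.

Lemmas~\ref{lem:fiber},~\ref{lem:upper}, and~\ref{lem:lower} show that $|X|\le1$, and that $\dv X$ is non-positive in $E_\theta$ and non-negative outside $E_\theta$.
On $\Pi$ we have $\mathbf f_z\le0$, while $G$ has the sign of $v-1$.
Hence $X_z\le\cos\theta$ on the wetted region and $X_z\ge\cos\theta$ on its complement.
All hypotheses of Lemma~\ref{lem:subcalibration} are therefore satisfied.

On both sides of the cone, $u=\bigl||x|-N\bigr|/\max\{|x|,N\}$, so
\[
|\dv X|\ge\frac{\mu u}{352\,N}\ge\frac\mu{352}\cdot\frac{\bigl||x|-N\bigr|}{\max\{|x|,N\}^2}.
\]
The function $\mu$ has a positive minimum, $N\le C_\theta|w|$, and $\bigl||x|-N\bigr|\ge\dist(p,\bC_\theta)$.
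It follows that $|\dv X|\ge c_\theta|p|^{-2}\dist(p,\bC_\theta)$, and Lemma~\ref{lem:subcalibration} gives~\eqref{eqn:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let $\theta\le\frac\pi2$, and extend $X$ to $\bR^8_+\times\bR^{n-7}$ independently of the new variables.
Lemma~\ref{lem:subcalibration} then shows that $E_\theta\times\bR^{n-7}$ is minimizing.
The cone $\bC_\theta$ is non-flat and smooth away from the origin, so the singular set is $\{0\}\times\bR^{n-7}\subset\Pi$.
For $\theta>\frac\pi2$, we take the complement of the minimizer with angle $\pi-\theta$.
\end{proof}

\end{document}
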